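# Tutte-Type Decompositions in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the canonical decomposition of a 4-connected graph along its totally-nested tetra-separations can be computed in linear time. This proves a conjecture of Kurkofka and Planken. Our algorithm works for every fixed connectivity $k\ge2$ and for a range of degree conditions on the separators. In particular, it also computes the tri-separation decomposition of a 3-connected graph in linear time.

## Introduction

Many graph algorithms begin by cutting their input into pieces of higher connectivity. Components and blocks can be found in linear time. So can Tutte's decomposition [12] of a 2-connected graph, by a theorem of Hopcroft and Tarjan [7] from 1973.

Tutte's decomposition cuts along exactly those 2-separations that no other 2-separation crosses [4]. This description has recently been carried to the next two levels, using separators that may contain edges as well as vertices. Carmesin and Kurkofka [3] decompose 3-connected graphs along *tri-separations*, and Kurkofka and Planken [9] decompose 4-connected graphs along *tetra-separations*. The latter note that their decomposition is computable in polynomial time, and propose an analogue of the Hopcroft–Tarjan theorem.

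**Conjecture** (Kurkofka and Planken [9, §1]). *The tetra-separation decomposition of a 4-connected graph with $n$ vertices and $m$ edges can be computed in time $O(n+m)$.*

Listing the tetra-separations and discarding the crossed ones is too slow. A long cycle with two hubs joined to all its vertices has $\Theta(n^2)$ tetra-separations, and $K_{4,n}$ has exponentially many. Kurkofka and Planken suggest starting instead from a *lean* tree-decomposition, which Korhonen [8] computes in linear time. However, such a decomposition is not canonical, its bags can be arbitrarily large, and the separator of a tetra-separation can be spread over distant bags.

We follow their suggestion and overcome these difficulties in two steps:

1. We show that each totally-nested separation has a description of bounded size at some node of the tree. This leaves linearly many candidates.
2. We show that, after linear preprocessing, it takes constant time to decide whether a candidate is crossed.

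To state the result, we recall some terminology from [3]. A *mixed-separation* of a graph $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and $A\setminus B\neq\emptyset\neq B\setminus A$. Its *separator* consists of the vertices in $A\cap B$ and the edges between $A\setminus B$ and $B\setminus A$. Its *order* is the size of its separator. It is *ordinary* if the separator contains no edge. We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. Two mixed-separations are *nested* if they become comparable after possibly swapping the sides of one of them. Otherwise they *cross*.

**Definition** (Degree condition). The *type* of a vertex in $A\cap B$ is the triple $(a,b,c)$ of its numbers of neighbours in $A\setminus B$, in $A\cap B$ and in $B\setminus A$, each truncated at 2. A *degree condition* is a set $\Delta\subseteq\{0,1,2\}^3$ that is invariant under exchanging $a$ with $c$ and contains all triples $(2,b,2)$. A *$\Delta$-separation* is a mixed-separation in whose separator the edges form a matching and all vertices have their type in $\Delta$.

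If $\Delta$ consists only of the triples $(2,b,2)$, we call the $\Delta$-separations *strict*. The tetra-separations are the strict separations of order four.

A member of a set $\mathcal S$ of mixed-separations is *totally-nested* (in $\mathcal S$) if it is nested with all members of $\mathcal S$. A *mixed-tree-decomposition* is defined like a tree-decomposition, except that the ends of an edge need not share a bag. Each edge of its tree *induces* the pair formed by the unions of the bags on its two sides. Every nested set of mixed-separations that is closed under swapping sides *determines* a mixed-tree-decomposition, unique up to isomorphism, whose directed edges induce the members of the set bijectively [3, §1.2].

**Theorem 1.** *Fix $k\ge2$ and a degree condition $\Delta$. Let $G$ be a $k$-connected graph with $n$ vertices and $m$ edges. Let $\mathcal S$ be either the set of its $\Delta$-separations of order $k$ or the set of its ordinary separations of order $k$. Then the mixed-tree-decomposition determined by the totally-nested members of $\mathcal S$ can be computed deterministically in time $O(n+m)$, together with all its separators and torsos.*

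Torsos are recalled in Section 2.5. All graphs are finite and simple. We work in the word-RAM model, and implicit constants may depend on $k$.

### Applications

**Corollary 2.** *The conjecture of Kurkofka and Planken holds.*

**Corollary 3.** *The tri-separation decomposition* [3] *and the strict tri-separation decomposition* [9] *of a 3-connected graph can be computed in linear time.*

Kurkofka and Planken [9, §1] also combine the known levels into one canonical decomposition of an arbitrary graph. They take components, then blocks, then the Tutte-decomposition, and then the strict tri-separation decomposition. Finally, they make the quasi-4-connected torsos on more than six vertices 4-connected by a $Y$–$\Delta$ operation, and decompose the results along tetra-separations.

**Corollary 4.** *This combined decomposition can be computed in linear time for every graph.*

### More related work

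For ordinary separations and $k=2$, Theorem 1 recovers the running time of Hopcroft and Tarjan. Bourneuf and Planken [2] gave a linear-time algorithm for this case that is based on total nestedness. We are not aware of an earlier linear-time algorithm for any of the decompositions in Corollaries 2 and 3. That the conjecture implies the strict case of Corollary 3 was observed in [9].

Grohe [6] computes a non-canonical decomposition into quasi-4-connected parts in cubic time. For an approximate approach to higher connectivity, see [1]. Lean tree-decompositions go back to Thomas [11]. Dynamic programming over tree-decompositions whose bags are large but hard to separate is an established method [5, 10], and our tables in Section 2.3 belong to this tradition.

### Organisation of the paper

After an overview of the proof, Chapter 1 supplies the structural results. Chapter 2 turns them into an algorithm and proves Theorem 1 and its corollaries. Chapter 3 lists open problems.

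## 0.1 Overview of the proof

Consider a node $t$ of a lean tree-decomposition. The graph falls into *cells* at $t$: the edges inside the bag, and the *branches* that hang off the bag. Leanness forces every mixed-separation of order $k$ to have a side with at most $k$ vertices in the bag. We show that this side is confined to a bounded ball of cells. Distances in this ball are measured only through vertices that lie in few cells, so vertices of large degree do not inflate it.

A totally-nested separation is nested with slight shifts of the separations induced by the tree. So at some node it splits no branch with more than one vertex. Together with the confinement, this gives the candidates.

A separation that crosses a candidate is confined to a ball of twice the radius, but it may reach deep into the branches in that ball. We therefore record, for each branch, the ways in which separations can pass through it. It suffices to record the separations that have no side hidden inside the branch. This restriction allows us to compute each record from boundedly many others.

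Finally, in a suitable vertex order every side of every candidate is a union of boundedly many intervals. One scan through this order builds the decomposition.

# Chapter 1. Locating the totally-nested separations

## 1.1 Overview of this chapter

From now on, $k$, $G$ and $\mathcal S$ are as in Theorem 1. Section 1.2 collects basic facts, and Section 1.3 prepares the tree-decomposition. In Section 1.4 we prove the Locality Lemma. In Section 1.5 we use it to locate the totally-nested separations and the separations that could cross them.

## 1.2 Properties of mixed-separations

We view a mixed-separation $(A,B)$ as a colouring $\chi$ of $V(G)$ with classes
$$L_\chi=A\setminus B,\qquad M_\chi=A\cap B,\qquad R_\chi=B\setminus A.$$
We drop the subscripts when they are clear. The sets $L$ and $R$ are the *wings* of $\chi$, and the *flip* $\chi^*$ is obtained by exchanging them.

We have $\chi\le\psi$ if and only if $L_\chi\subseteq L_\psi$ and $R_\chi\supseteq R_\psi$. In particular, whether $\chi$ and $\psi$ cross depends only on the set $\{(\chi(v),\psi(v)):v\in V(G)\}$.

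**Observation 1.2.1.** *Let $X$ be a wing of $\chi$ and $Y$ a wing of $\psi$. If $X\cap Y$, $X\cap M_\psi$ and $Y\cap M_\chi$ are all empty, then $\chi$ and $\psi$ are nested.*

*Proof.* Say $X=L_\chi$ and $Y=R_\psi$. Then $L_\chi\subseteq L_\psi$ and $R_\psi\subseteq R_\chi$. ∎

**Lemma 1.2.2.** *Let $\chi$ be a mixed-separation of $G$ of order at most $k$, and let $C$ be a component of $G[L]$. Then $\chi$ has order $k$, every vertex in $M$ has a neighbour in $C$, and every edge in the separator has an end in $C$.*

*Proof.* Pick $u\in C$ and $v\in R$, and take $k$ internally disjoint $u$–$v$ paths. When such a path first leaves $C$, it either enters a vertex of $M$ or traverses an edge of the separator. The $k$ elements found in this way are distinct, so they form the whole separator. ∎

The next lemma is a version of the reductions used in [3] and [9].

**Lemma 1.2.3.** *Let $I$ and $J$ be the wings of an ordinary separation of order $k$, where $|I|,|J|\ge2$. Then some $\sigma\in\mathcal S$ satisfies $I\subseteq L_\sigma$ and $J\subseteq R_\sigma$.*

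*Proof.* This is trivial if $\mathcal S$ consists of the ordinary separations. Otherwise it suffices to find a strict $\sigma$. Among the mixed-separations of order at most $k$ with $I\subseteq L$ and $J\subseteq R$, choose $\sigma$ with $M$ minimal.

If some $v\in M$ had at most one neighbour in $L$, then moving $v$ to $R$ would not increase the order. So every vertex in $M$ has two neighbours in $L$, and likewise in $R$.

If some vertex were incident with two edges of the separator, then moving it to $M$ would decrease the order and leave both wings nonempty. This contradicts Lemma 1.2.2. ∎

## 1.3 Preparing a tree-decomposition

We use the following consequence of Korhonen's algorithm for $(k+1)$-lean tree-decompositions.

**Theorem 1.3.1** (Korhonen [8]). *For fixed $k$, one can compute deterministically in time $O(n+m)$ a tree-decomposition of any given graph such that adjacent bags share at most $k$ vertices and every bag $\beta$ has the following property:*

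$(\ast)$ *for all $X,Y\subseteq\beta$ with $|X|=|Y|=k+1$, the graph contains $k+1$ disjoint $X$–$Y$ paths.*

Let $(T,(\beta_t)_{t\in T})$ be a tree-decomposition of $G$. For an edge $st$ of $T$, let $I(t,s)$ be the set of vertices outside $\beta_t$ that lie in a bag of the component of $T-st$ containing $s$. We call $I(t,s)$ a *branch at $t$*, and $\beta_s\cap\beta_t$ its *boundary*. The branches at $t$ partition $V(G)\setminus\beta_t$. All neighbours of a branch outside it lie in its boundary.

**Setting 1.3.2.** We are given a tree-decomposition $(T,(\beta_t)_{t\in T})$ of $G$ with $O(n)$ nodes, in which all branches are nonempty and have boundaries of size $k$. Each node $t$ is of one of two kinds:

- $t$ is *plain*: $\beta_t$ satisfies $(\ast)$, and the branches at $t$ have pairwise distinct boundaries;
- $t$ is a *fork*: $t$ has degree three and $|\beta_t|=k$.

**Lemma 1.3.3.** *A tree-decomposition as in Setting 1.3.2 can be computed in linear time.*

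*Proof.* Start with Theorem 1.3.1. Contract every edge of the tree for which one of the two bags includes the other, keeping the larger bag. A contraction does not change the intersections at the remaining edges, and bags only grow, so one top-down pass suffices. Now there are at most $n$ nodes, and all branches are nonempty. As $G$ is $k$-connected, all boundaries have size exactly $k$.

Next, group the edges at each node by their boundaries, using one radix sort. Suppose that $r\ge2$ edges at $t$ have the same boundary $Z$. Replace them by a binary tree whose root is joined to $t$ and whose leaves are the $r$ former neighbours of $t$. Give its $r-1$ inner nodes the bag $Z$. These nodes are forks, and all branches remain nonempty. Once this has been done at every original node, all original nodes are plain. ∎

We assume Setting 1.3.2 from now on. By Lemma 1.2.2, each vertex in the boundary of a branch $I$ has a neighbour in every component of $G[I]$.

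## 1.4 The Locality Lemma

Fix a node $t$. The *cells at $t$* are the branches at $t$ and the edges of $G[\beta_t]$. The *boundary* of an edge consists of its two ends. Every edge of $G$ is *owned* by exactly one cell: either it is a cell itself, or it is owned by the unique branch that contains an end of it. A cell *touches* a vertex set $X$ if it owns an edge with an end in $X$. So a branch touches $X$ if and only if the branch or its boundary intersects $X$.

A vertex of $\beta_t$ is *light* if it lies in the boundaries of at most $2k$ cells. Two cells are *adjacent* if their boundaries share a light vertex. Distances between cells refer to this adjacency. Each cell is adjacent to at most $2k^2$ others.

A wing $X$ of $\chi$ is *small at $t$* if $|(X\cup M_\chi)\cap\beta_t|\le k$.

**Lemma 1.4.1** (Locality Lemma). *Let $\chi$ be a mixed-separation of order $k$ and let $t$ be a node. Then:*

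1. *some wing of $\chi$ is small at $t$;*
2. *if a wing is small at $t$, then any two cells at $t$ that touch it have distance at most $k$.*

*Proof.* If $t$ is a fork, then (1) is trivial. Moreover, each vertex of $\beta_t$ lies in the boundaries of at most $3+(k-1)\le2k$ cells, so it is light. Hence any two cells have distance at most $2\le k$. So assume that $t$ is plain.

(1). Every path from $L\cup M$ to $R\cup M$ contains an element of the separator. So there are no $k+1$ disjoint such paths, and (1) follows from $(\ast)$.

(2). Say $L$ is small at $t$, and put $X:=(L\cup M)\cap\beta_t$.

**Claim 1.4.1.1.** *Every vertex $v\in L\cap\beta_t$ is light.*

*Proof of Claim.* Consider the cells with $v$ in their boundary. Since $|X|\le k$, those whose boundary is included in $X$ comprise at most $k-1$ edges and at most one branch.

Each of the other cells has a vertex $w\in R$ in its boundary. It contains a $v$–$w$ path, namely the edge itself or a path through the branch. This path contains an element of the separator, which is an edge owned by the cell or a vertex in the branch. Distinct cells yield distinct elements, so there are at most $k$ such cells. ◇

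Call two cells *linked* if their boundaries share a vertex of $L$.

**Claim 1.4.1.2.** *Any two cells that touch $L$ are joined by a sequence of cells in which consecutive cells are linked.*

*Proof of Claim.* Two edges with a common end $u\in L$ are owned by the same cell if $u\notin\beta_t$, and by equal or linked cells otherwise. So the claim holds for any two cells that touch the same component of $G[L]$.

Hence we may assume that $G[L]$ is disconnected. By Lemma 1.2.2, the separator then contains no edge, so $|M|=k$, and every component of $G[L]$ has neighbourhood $M$. If some vertex of $M$ lies in a branch at $t$, then this branch touches every component, and we are done.

Otherwise $M\subseteq\beta_t$. Then $X=M$, so $L$ avoids $\beta_t$. Thus each component of $G[L]$ lies in a branch with boundary $M$. As $t$ is plain, there is only one such branch, and it is the only cell that touches $L$. ◇

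A shortest sequence as in Claim 1.4.1.2 uses each of the at most $k$ vertices of $L\cap\beta_t$ for at most one link. These vertices are light by Claim 1.4.1.1, which gives (2). ∎

## 1.5 Candidates and the separations that cross them

A branch is *large* if it has at least two vertices.

**Definition 1.5.1** (Candidate). Let $c$ be a cell at $t$. A separation $\chi\in\mathcal S$ is a *candidate at $(t,c)$* if $L_\chi$ is small at $t$, the cell $c$ touches $L_\chi$, and every large branch at $t$ is included in a wing of $\chi$.

**Lemma 1.5.2.** *If $\chi\in\mathcal S$ is totally-nested, then $\chi$ or $\chi^*$ is a candidate at some $(t,c)$.*

*Proof.* Call a branch *settled* if it is not large or is included in a wing of $\chi$. We claim that for every edge $st$ of $T$, at least one of $I(t,s)$ and $I(s,t)$ is settled. If both are large, then they are included in the two wings of some $\sigma\in\mathcal S$, by Lemma 1.2.3. As $\chi$ and $\sigma$ are nested, some wing of $\sigma$ is included in a wing of $\chi$. This proves the claim.

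So we may direct the edges of $T$ such that $I(t,s)$ is settled whenever $st$ is directed towards $t$. Let $t$ be a sink. Then all branches at $t$ are settled. By the Locality Lemma, we may flip $\chi$ so that $L_\chi$ is small at $t$. Let $c$ be any cell at $t$ that touches $L_\chi$. ∎

**Definition 1.5.3** (Buried). A vertex of a branch $I$ is *exposed* in $I$ if it is the only neighbour in $I$ of some vertex outside $I$. A vertex set is *buried* in $I$ if it is included in $I$ and contains no vertex that is exposed in $I$.

**Observation 1.5.4.** *Let $I'\subseteq I$ be branches, possibly at different nodes. A set that is buried in $I'$ is buried in $I$.*

*Proof.* A vertex of $I'$ that is exposed in $I$ is also exposed in $I'$. ∎

**Lemma 1.5.5.** *Let $\chi$ be a candidate at $(t,c)$, and let $\psi\in\mathcal S$ cross $\chi$. Then:*

1. *$\psi$ has a wing such that all cells at $t$ that touch it have distance at most $2k$ from $c$;*
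2. *no wing of $\psi$ is buried in a large branch at $t$.*

*Proof.* (1). Let $Y$ be a wing of $\psi$ that is small at $t$. Suppose that no cell touches both $L_\chi$ and $Y$. Then these two sets are disjoint and no edge joins them. By Lemma 1.2.2, they avoid $M_\psi$ and $M_\chi$, respectively. So $\chi$ and $\psi$ are nested by Observation 1.2.1, a contradiction. Hence some cell touches both sets, and two applications of the Locality Lemma give (1).

(2). Suppose that a wing $Y$ of $\psi$ is buried in a large branch $I$ at $t$. One wing of $\chi$ includes $I$; let $X$ be the other. Then $Y$ avoids $X\cup M_\chi$. By Observation 1.2.1, there is a vertex $v\in X\cap M_\psi$. By Lemma 1.2.2, it has a neighbour $y\in Y$. All edges from $v$ to $I$ lie in the separator of $\chi$, whose edges form a matching. So $y$ is the only neighbour of $v$ in $I$. Thus $y$ is exposed in $I$, a contradiction. ∎

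# Chapter 2. Computing the decomposition

## 2.1 Overview of this chapter

In Section 2.2 we describe the surroundings of each cell in constant space and list the candidates. In Section 2.3 we compute a table for each branch. In Section 2.4 we use the tables to discard the crossed candidates. Section 2.5 builds the decomposition, and Section 2.6 derives the corollaries.

## 2.2 Windows

Let $c$ be a cell at $t$, and let $\mathcal B$ be the set of cells at distance at most $2k$ from $c$. The *window at $(t,c)$* is the triple $(U,\mathcal I,Q)$, where

- $U$ is the union of the boundaries of the cells in $\mathcal B$ and of the one-vertex branches in $\mathcal B$;
- $\mathcal I$ is the set of large branches in $\mathcal B$;
- $Q$ is the set of vertices that lie neither in $U$ nor in a branch in $\mathcal I$.

The sizes of $U$ and $\mathcal I$ are bounded in terms of $k$. Every branch in $\mathcal I$ has its boundary in $U$.

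A mixed-separation *fits* the window if one wing includes $Q$ and the other wing has no neighbour in $Q$.

**Observation 2.2.1.** *If a mixed-separation of order $k$ has a wing that is touched only by cells in $\mathcal B$, then it fits the window.*

*Proof.* That wing and its neighbourhood avoid $Q$. The neighbourhood includes $M$ by Lemma 1.2.2. ∎

**Lemma 2.2.2.** *The following can be computed in linear total time:*

1. *a numbering of $V(G)$ in which every branch is a union of at most $k+2$ intervals, and these intervals;*
2. *for every branch and every vertex in its boundary, the number of neighbours of that vertex in the branch, and the neighbour itself if it is unique;*
3. *for every window, the set $\mathcal I$, the graph $G[U]$, the size of $Q$, and the number of neighbours in $Q$ of each vertex in $U$.*

*In particular, there are $O(n+m)$ windows.*

*Proof.* We can answer any batch of $O(n+m)$ adjacency queries in linear time by radix sorting them together with the edge list. We use one batch for the pairs inside boundaries of branches, and later one for the pairs inside the sets $U$.

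(1). Root $T$. The *top* of a vertex is the node closest to the root whose bag contains it. Number the vertices according to the position of their tops in a preorder of $T$. Let $s$ be a child of $t$. Then $I(t,s)$ consists of the vertices whose top is $s$ or a descendant of $s$, so it is an interval. The branch $I(s,t)$ is the complement of the union of this interval with the $k$ vertices of $Z:=\beta_s\cap\beta_t$.

(2). The branch $I(t,s)$ is the disjoint union of the set of vertices with top $s$ and the branches $I(s,s')$ for the children $s'$ of $s$. So we obtain the counts for $I(t,s)$ from the leaves upwards: we scan the adjacency lists of the vertices with top $s$, and add the counts of the children. Each adjacency list is scanned once.

The count for $z\in Z$ and $I(s,t)$ is the degree of $z$ minus its numbers of neighbours in $I(t,s)$ and in $Z$. In the same way we compute the sum of the labels of the counted neighbours. This identifies the neighbour when the count is one.

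(3). An edge of $G[\beta_t]$ either has an end with top $t$, or has both ends in the boundary that $t$ shares with its parent. So there are $O(n+m)$ cells in total, and we can list them in linear time. For each light vertex at each node, we list its cells. Then breadth-first search finds each set $\mathcal B$ in constant time. The second batch of queries gives the graphs $G[U]$, and the remaining numbers follow by subtraction. ∎

Membership in $\mathcal S$ can be checked vertex by vertex. Consider any colouring with classes $L,M,R$. If $\mathcal S$ consists of $\Delta$-separations, call a vertex of $M$ *content* if its type lies in $\Delta$, and call any other vertex *content* if it is incident with at most one $L$–$R$ edge. If $\mathcal S$ consists of ordinary separations, call a vertex *content* if it is incident with no $L$–$R$ edge.

By Lemma 1.2.2, a colouring belongs to $\mathcal S$ if and only if both wings are nonempty, its order is at most $k$, and all vertices are content. Whether a vertex is content depends only on its colour and on its numbers of neighbours of each colour, truncated at 2.

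**Lemma 2.2.3.** *There are $O(1)$ candidates at each $(t,c)$. They can be listed in constant time, each with its separator and with its wings written as unions of $O(1)$ intervals.*

*Proof.* By the Locality Lemma and the proof of Observation 2.2.1, a candidate at $(t,c)$ fits the window at $(t,c)$ with $Q\subseteq R$. So it is determined by its colours on $U$ and by a choice of $L$ or $R$ for each branch in $\mathcal I$. We run through the boundedly many choices that fit the window with $Q\subseteq R$.

For each choice, the counts of Lemma 2.2.2 tell us the order and whether the vertices in $U$ are content. Suppose that they are. Then a boundary vertex whose colour is opposite to that of its branch has only one neighbour in that branch, and we know this neighbour. So we know the separator and can check that its edges form a matching. The other conditions of Definition 1.5.1 can be read off the choice. The intervals come from Lemma 2.2.2 (1). ∎

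## 2.3 Tables

Let $I$ be a branch with boundary $Z$, and consider a colouring of $I\cup Z$. Its *cost* is the number of vertices of $I$ coloured $M$ plus the number of $L$–$R$ edges with an end in $I$. It is *valid* if its cost is at most $k$ and all vertices in $I$ are content. Its *profile* records

- the colouring of $Z$;
- the cost;
- for each $z\in Z$ and each colour, the number of neighbours of $z$ in $I$ of that colour, truncated at 2;
- the set of colours that occur on $I$.

The number of possible profiles of valid colourings is bounded in terms of $k$.

**Definition 2.3.1** (Table). A *table* for $I$ is a set of profiles such that:

- **(P1)** each of its elements is the profile of a valid colouring of $I\cup Z$;
- **(P2)** if $\psi\in\mathcal S$ has no wing buried in $I$, then the table contains the profile of the restriction of $\psi$ to $I\cup Z$.

Let $(U,\mathcal I,Q)$ be a window, and suppose that we have tables for the branches in $\mathcal I$. An *assembly* consists of

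- a colouring of $U$;
- for each $I\in\mathcal I$, a profile from its table that agrees with the colouring of $U$ on the boundary of $I$;
- a colour $L$ or $R$ for all of $Q$, such that no vertex in $U$ of the opposite colour has a neighbour in $Q$.

There are boundedly many assemblies. By (P1), we may choose a valid colouring for each of the selected profiles. These choices combine with the colours on $U$ and $Q$ to a colouring of $G$, which we call a *realisation* of the assembly.

**Observation 2.3.2.** *In every realisation, all vertices outside $U$ are content. The following depend only on the assembly and can be computed from it in constant time: the order, the truncated numbers of neighbours of each colour for each vertex in $U$, and the set of colours that occur on $Q$ and on each branch in $\mathcal I$.*

*Proof.* Vertices in the branches are content by validity. Vertices in $Q$ are content because they avoid $M$ and are incident with no $L$–$R$ edge. Every $L$–$R$ edge either lies in $G[U]$ or is counted in the cost of exactly one profile. So all the listed data can be obtained by adding up the profiles and the information in Lemma 2.2.2 (3). ∎

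**Proposition 2.3.3.** *Tables for all branches can be computed in linear total time.*

*Proof.* We treat the branches in order of increasing size and spend constant time on each. Let $I=I(t,s)$ be a branch with boundary $Z$. The opposite branch $c:=I(s,t)$ is a cell at $s$, and $I\cup Z=V(G)\setminus c$. Let $(U,\mathcal I,Q)$ be the window at $(s,c)$.

Every branch at $s$ other than $c$ is a proper subset of $I$. For a fork $s$, this is because $I$ is the union of two nonempty branches. For a plain $s$, it is because a branch equal to $I$ would have the same boundary as $c$. So we already have tables for the branches in $\mathcal I\setminus\{c\}$.

Form all assemblies for $(U\setminus c,\ \mathcal I\setminus\{c\},\ Q)$. Their realisations are colourings of $I\cup Z$. As $Z\subseteq U$, the calculation in Observation 2.3.2 tells us whether the realisations of an assembly are valid and, if so, what their common profile is. Let the table for $I$ consist of the profiles of valid realisations. It satisfies (P1).

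To verify (P2), suppose that $\psi\in\mathcal S$ has no wing buried in $I$. Let $Y$ be a wing of $\psi$ that is small at $s$.

**Claim 2.3.3.1.** *Some cell at $s$ of distance at most one from $c$ touches $Y$.*

*Proof of Claim.* If $Y\not\subseteq I$, then $Y$ intersects $c\cup Z$, so $c$ touches $Y$. Otherwise $Y$ contains a vertex $y$ that is exposed in $I$. So $y$ is the only neighbour in $I$ of some $z\in Z$.

Every cell with $z$ in its boundary owns an edge at $z$. Hence the only such cells at $s$ are $c$, the cell that owns $zy$, and at most $k-1$ edges inside $Z$. Thus $z$ is light, and the cell that owns $zy$ is adjacent to $c$. ◇

By the claim and the Locality Lemma, all cells at $s$ that touch $Y$ have distance at most $k+1\le2k$ from $c$. So $\psi$ fits the window. By Observation 1.5.4, no wing of $\psi$ is buried in a branch in $\mathcal I\setminus\{c\}$. So the tables of these branches contain the profiles of $\psi$. Therefore the restriction of $\psi$ to $I\cup Z$ is a realisation of one of our assemblies. It is valid because $\psi\in\mathcal S$, which proves (P2). ∎

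## 2.4 Testing for total nestedness

**Proposition 2.4.1.** *Given the tables, we can decide in constant time whether a candidate $\chi$ at $(t,c)$ is totally-nested.*

*Proof.* Run through the assemblies for the window $(U,\mathcal I,Q)$ at $(t,c)$. By Observation 2.3.2, an assembly determines whether its realisations $\psi$ belong to $\mathcal S$. Since $\chi$ is constant on $Q$ and on each branch in $\mathcal I$, the assembly also determines the set $\{(\chi(v),\psi(v)):v\in V(G)\}$. So it determines whether $\psi$ crosses $\chi$. We reject $\chi$ if the realisations of some assembly belong to $\mathcal S$ and cross $\chi$.

Every assembly has a realisation, so a rejected candidate is not totally-nested. Conversely, suppose that $\psi\in\mathcal S$ crosses $\chi$. By Lemma 1.5.5 (1) and Observation 2.2.1, it fits the window. By Lemma 1.5.5 (2) and (P2), its profiles on the branches in $\mathcal I$ occur in their tables. So $\psi$ is a realisation of an assembly, and $\chi$ is rejected. ∎

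## 2.5 Proof of Theorem 1

We first recall the torsos, which are the *compressed torsos* of [3, §2.2]. Consider a node of a mixed-tree-decomposition and the separators induced by its incident tree-edges. Represent each vertex in these separators by itself. Represent each edge in them by its end in the bag if it has one, and by a new vertex otherwise. The *torso* is obtained from the subgraph induced by the bag by adding the new vertices and making the representatives of each separator into a clique.

*Proof of Theorem 1.* Compute the tree-decomposition, the windows, the candidates and the tables. Discard the candidates that are not totally-nested. By the results above, this takes linear time. By Lemma 1.5.2, the remaining list contains every totally-nested member of $\mathcal S$, up to flipping.

Flip the listed separations so that $w(\chi):=|L_\chi|-|R_\chi|\le0$. In case of equality, let $L_\chi$ be the wing that contains the first vertex outside $M_\chi$. Write each wing as the union of its maximal intervals, and remove duplicates by radix sort. Let $N$ be the resulting set. Note that $\chi<\psi$ implies $w(\chi)<w(\psi)$.

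**Claim 2.5.1.** *Any two distinct $\chi,\psi\in N$ are comparable or satisfy both $L_\chi\subseteq R_\psi$ and $L_\psi\subseteq R_\chi$.*

*Proof of Claim.* As $\chi$ and $\psi$ are nested, the only other possibility is $\chi^*\le\psi$. Then $0\le w(\chi^*)\le w(\psi)\le0$, so $\chi^*=\psi$. But $N$ does not contain a separation together with its flip. ◇

So for each vertex $v$, the members $\chi\in N$ with $v\in L_\chi$ form a chain. Add a formal greatest element $\rho$ to $N$ and to all these chains. The *home* of $v$ is the least element of its chain. The elements above a given $\chi\in N$ all lie in the chain of any vertex of $L_\chi$, so there is a least one, the *parent* of $\chi$. This makes $N\cup\{\rho\}$ into a tree with root $\rho$. Put $M_\rho:=\emptyset$, and give each node $x$ the bag
$$V_x:=M_x\cup\{v: x\text{ is the home of }v\}.$$

**Claim 2.5.2.** *This is a mixed-tree-decomposition, in which the edge from $\chi$ to its parent induces $\chi$.*

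*Proof of Claim.* Every vertex lies in the bag of its home. Let $v\in M_\chi$, and let $x$ be the parent of $\chi$. Then $x=\rho$ or $v\in L_x\cup M_x$. By Claim 2.5.1, no child $\psi$ of $x$ has $v\in L_\psi$. So either $v\in M_x$ or $x$ is the home of $v$. Hence the nodes whose bags contain $v$ form a subtree.

The vertices whose home is $\chi$ or lies below $\chi$ are exactly those in $L_\chi$. If $\psi\le\chi$, then $M_\psi\subseteq L_\chi\cup M_\chi$. For every other $\psi\in N$, the set $M_\psi$ avoids $L_\chi$, by Claim 2.5.1. So the unions of the bags on the two sides of the edge are $L_\chi\cup M_\chi$ and $V(G)\setminus L_\chi$. ◇

Thus we have described the required decomposition, and it remains to compute homes and parents. Consider the maximal intervals of all the sets $L_\chi$. There are $O(n+m)$ of them. By Claim 2.5.1, if two of them intersect, then the one belonging to the separation with greater $w$ includes the other.

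Sort the intervals by their left ends, breaking ties by decreasing $w$. Scan the vertices in order, pushing each interval onto a stack when it begins and popping it when it ends. At vertex $v$, the stack lists the chain of $v$ without $\rho$, with its least element on top. So we can read off all homes and parents in linear time.

The separators were found in Lemma 2.2.3. To compute the torso at $x$, we scan the adjacency lists of the vertices with home $x$. Every other edge of $G[V_x]$ has both ends in $M_x$, so it lies in one of the cliques that we add. Each tree-edge contributes two cliques on at most $k$ vertices, and repeated vertices and edges are identified by radix sort. So all torsos together are computed in linear time. ∎

## 2.6 Proof of the corollaries

*Proof of Corollary 2.* Apply Theorem 1 with $k=4$ to the strict separations. ∎

*Proof of Corollary 3.* The strict tri-separations are the strict separations of order three, so Theorem 1 applies to them directly.

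A *tri-separation* is a mixed-separation $(A,B)$ of order three in which each vertex of $A\cap B$ has at least two neighbours in $A$ and at least two in $B$. It is *nontrivial* if both $G[A]$ and $G[B]$ contain a cycle. It is *strong* if all vertices in $A\cap B$ have degree at least four. The tri-separation decomposition is determined by the nontrivial tri-separations that are nested with all tri-separations. We use two facts about 3-connected graphs:

- A trivial tri-separation has as its separator the three edges at one vertex, while the edges in the separator of a nontrivial one form a matching [3, §1.3].
- A nontrivial tri-separation is nested with all tri-separations if and only if it is strong and nested with all strong nontrivial tri-separations [3, §1.4].

Let $\Delta$ consist of the triples $(a,b,c)$ with $a+b\ge2$, $b+c\ge2$ and $a+b+c\ge4$. This is a degree condition. Vertices in separators have $a,c\ge1$ by Lemma 1.2.2, so the three inequalities hold for the truncated counts if and only if they hold for the true counts. By the first fact, the $\Delta$-separations of order three are exactly the strong nontrivial tri-separations. By the second fact, Theorem 1 returns the tri-separation decomposition. ∎

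*Proof of Corollary 4.* Components and blocks are found in linear time. Theorem 1 covers the Tutte-decomposition and the strict tri-separation and tetra-separation decompositions, including their torsos. The $Y$–$\Delta$ operation subdivides the edges between vertices of degree three and then replaces each of these vertices by a triangle on its neighbourhood, so it takes linear time as well. At each of these boundedly many stages, the total size of the output is linear in the total size of the input. ∎

# Chapter 3. Outlook

We have made no attempt to optimise the dependence on $k$. Both Theorem 1.3.1 and our exhaustive search through windows contribute large constants.

**Open Problem 3.1.** Is there a practical linear-time algorithm for the tri-separation or the tetra-separation decomposition, for instance one based on depth-first search?

The requirement that $\Delta$ contains all triples $(2,b,2)$ is used only in Lemma 1.2.3. Without it, a totally-nested separation might split a large branch at every node, and our list of candidates might be incomplete.

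**Open Problem 3.2.** Does Theorem 1 hold for every set $\Delta\subseteq\{0,1,2\}^3$ that is invariant under exchanging the first and last coordinates?
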